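\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\hv}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The CMC alternative via phase transitions]{The alternative for constant mean curvature hypersurfaces via phase transitions}
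\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{n+1}$ be a closed manifold with a generic metric, where $3\le n+1\le 7$, and let $c>0$. Mazurowski and Zhou proved that if $M$ contains only finitely many closed hypersurfaces of constant mean curvature $c$, then infinitely many hypersurfaces of smaller constant mean curvature bisect its volume. We give a short proof, based on odd maps from spheres into $H^1(M)$ and the regularity of Allen--Cahn limit interfaces. The main point is an elementary estimate which excludes minimal components from the limit.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, connected Riemannian manifold $(M,g)$. One can look for constant mean curvature (CMC) hypersurfaces in $M$ by prescribing either the mean curvature or the enclosed volume. The purpose of this note is to give a simpler proof of the following theorem, which links the two problems.

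\begin{theorem}[Mazurowski--Zhou \cite{MZalt}]
\label{theorem:main}
Suppose $M^{n+1}$ is closed, $3\le n+1\le 7$, and the metric $g$ is generic. Then for each $c>0$, the manifold $M$ contains an infinite family of distinct smooth, closed, almost-embedded hypersurfaces such that either
\begin{itemize}
\item[(i)] every member has constant mean curvature $c$, or
\item[(ii)] every member has constant mean curvature in $(0,c)$ and bounds a region of volume $\frac12\vol(M)$.
\end{itemize}
\end{theorem}

Our proof applies classical critical point theory to one smooth, even functional on $H^1(M)$, and then takes a single limit. Its one deep ingredient is the general regularity theorem for limits of Allen--Cahn solutions with bounded index, recalled as Theorem \ref{theorem:regularity}. That theorem concerns a local equation, and it gives no information about existence, enclosed volume, or the size of the CMC part of the limit.

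\subsection{Background and Motivation}
Zhou and Zhu \cite{ZZ} constructed one closed, almost-embedded hypersurface of mean curvature $c$ for each $c>0$, and Dey \cite{Dey} found many when $c$ is small. The Twin Bubble Conjecture \cite{ZhouICM} predicts at least two for every $c$. Theorem \ref{theorem:main} was motivated by this conjecture.

The proof in \cite{MZalt} starts from the functional $\area(\bd\Omega)-c\vert\vol(\Omega)-\frac12\vol(M)\vert$. At each gap in its min-max spectrum, a relative homotopy class is built using Dey's suspension construction together with discretization and interpolation. The functional is then smoothed and perturbed by a special Morse function, so that the Almgren--Pitts theory for non-local functionals of \cite{MZinf} applies. Two further limits, each requiring the compactness theory of \cite{MZinf}, undo these modifications. We borrow from \cite{MZalt} the idea of a volume term with slopes $\pm c$ and a smoothed corner at half volume, but none of the machinery just listed. Our volume term has the opposite sign, as in a heuristic from the introduction of \cite{MZinf}.

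The Allen--Cahn approach to min-max theory was developed by Guaraco \cite{Gua} and Gaspar--Guaraco \cite{GG}, and for prescribed mean curvature by Bellettini--Wickramasekera \cite{BW}. It was applied to half-volume CMCs in \cite{MZhalf}. In both \cite{BW} and \cite{MZhalf}, the limit interface may contain minimal hypersurfaces in addition to the CMC. These could carry almost all of the energy, so different min-max levels need not give different CMCs. We show that, for the quartic potential and non-zero mean curvature, they never appear.

To do this we bound the full Hessian of the diffuse distance function, which is roughly $\eps\operatorname{artanh}u$, wherever the solution $u$ is stable. This change of variable is classical; see Ilmanen \cite{Ilm}, and see \cite{Cal} for a recent use in curvature estimates for the homogeneous equation. Our bound is a variant of the stability inequality of Sternberg--Zumbrun \cite{SZ} and Tonegawa \cite{Ton}. The way we use it parallels a result of Bellettini \cite{Bel}, who showed that integral curvature bounds prevent hypersurfaces of positive prescribed mean curvature from collapsing onto a minimal one.

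\subsection{Outline of Paper}
Section \ref{section:preliminaries} states the results we quote and specifies the generic set of metrics. Section \ref{section:proof} proves Theorem \ref{theorem:main} in three steps. First, we find critical points with bounded index for a penalized Allen--Cahn energy. Second, we prove the Hessian bound. Third, we send $\eps\to0$ and use the bound to exclude minimal components.

\section{Preliminaries}
\label{section:preliminaries}

Throughout, $3\le n+1\le 7$ and $\hv=\frac12\vol(M)$. Hypersurfaces may be disconnected. An immersed hypersurface is almost-embedded if it is locally an ordered union of embedded sheets, which may touch but do not cross. We write $\vert\Sigma\vert$ for the varifold of $\Sigma$ and $\|V\|$ for the weight of a varifold $V$.

\subsection{Phase Transitions}
Fix a smooth, even function $W$ with $W(t)=\frac12(1-t^2)^2$ on $[-2,2]$, such that $W''$ is positive on $[2,\infty)$ and constant on $[3,\infty)$.

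\begin{defn}
The Allen--Cahn energy of $u\in H^1(M)$ is
\[
E_\eps(u)=\frac34\int_M\left(\frac\eps2\vert\nabla u\vert^2+\frac{W(u)}{\eps}\right).
\]
The varifold associated to $u$ has weight $\frac34\eps\vert\nabla u\vert^2\,d\vol$ and tangent planes $(\nabla u)^\perp$.
\end{defn}

If $\eps_j\to0$ and $E_{\eps_j}(v_j)$ is bounded, then a subsequence of $v_j$ converges in $L^1$ to a function with values $\pm1$. This is the Modica--Mortola compactness lemma \cite{Mod}. (Truncation at $\pm1$ changes $v_j$ by $o(1)$ in $L^2$, and after truncation $v_j-v_j^3/3$ is bounded in $W^{1,1}$.)

For a constant $\lambda$, we consider the equation
\begin{equation}
\label{eq:AC}
\eps^2\Delta u=W'(u)-\tfrac23\eps\lambda.
\end{equation}
The factors $\frac34$ and $\frac23$ make $E_\eps$ correspond to area and $\lambda$ to mean curvature.

\begin{defn}
The index of a solution $u$ of \eqref{eq:AC} is the index of the quadratic form
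\[
Q(\phi)=\int_M\vert\nabla\phi\vert^2+\eps^{-2}W''(u)\phi^2.
\]
We call $u$ stable in an open set $B$ if $Q\ge0$ on $C_c^\infty(B)$.
\end{defn}

A solution of index at most $k$ is stable in at least one of any $k+1$ disjoint open sets.

\begin{theorem}[Hutchinson--Tonegawa, Tonegawa--Wickramasekera, Bellettini--Wickramasekera]
\label{theorem:regularity}
Let $u_j$ solve \eqref{eq:AC} with parameters $\eps_j\to0$ and $\lambda_j\to\lambda\ge0$. Assume that $\sup\vert u_j\vert$, $E_{\eps_j}(u_j)$, and the index of $u_j$ are bounded. Then, along a subsequence, $u_j\to2\chi_\Omega-1$ in $L^1$ for some $\Omega\subset M$, the associated varifolds converge to a varifold $V$, and
\begin{equation}
\label{eq:equipartition}
\int_M\left\vert\eps_j\vert\nabla u_j\vert^2-\frac{2W(u_j)}{\eps_j}\right\vert\to0.
\end{equation}
In particular, $E_{\eps_j}(u_j)\to\|V\|(M)$. Furthermore, there are disjoint, connected, smooth, closed, embedded minimal hypersurfaces $\Gamma_1,\dots,\Gamma_k$, with $k\ge0$, and positive integers $m_i$ such that the following hold.
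\begin{itemize}
\item[(i)] If $\lambda=0$, then $V=\sum m_i\vert\Gamma_i\vert$, and $\Omega$ is a smooth domain bounded by some of the $\Gamma_i$.
\item[(ii)] If $\lambda>0$, then $V=\vert\Lambda\vert+\sum m_i\vert\Gamma_i\vert$, where $\Lambda=\bd\Omega$ is a possibly empty smooth, closed, almost-embedded hypersurface of constant mean curvature $\lambda$. Each $\Lambda\cap\Gamma_i$ has zero area.
\end{itemize}
\end{theorem}

\begin{rem}
The convergence and \eqref{eq:equipartition} come from \cite{HT}. For the regularity, see \cite[Section 4]{BW}, in particular Theorem 4.1 there. It builds on \cite{RT} and extends the case $\lambda_j\equiv0$ treated in \cite{TW} and \cite{Gua}. The summary in \cite[Theorem 1.2]{BW} keeps the forcing term fixed. The form above, with $\lambda_j\to\lambda$ and $\lambda=0$ allowed, is the one used in \cite[Section 4]{MZhalf}.
\end{rem}

\subsection{Min-Max Notions}
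We need only the standard min-max theorem for even functionals, with its upper bound on the Morse index; see \cite{LS} and \cite[Chapter 10]{Gho}.

\begin{theorem}
\label{theorem:min-max}
Let $J$ be an even $C^2$ functional on a Hilbert space $\mathcal H$. Assume that $J$ is bounded below, satisfies the Palais--Smale condition, and has Fredholm Hessian at its critical points. Let
\[
\beta=\inf_\gamma\left[\max_{x\in S^p}J(\gamma(x))\right],
\]
where $\gamma$ ranges over the continuous odd maps $S^p\to\mathcal H$. If $\beta<J(0)$, then $J$ has a critical point at level $\beta$ with Morse index at most $p+1$.
\end{theorem}

\subsection{Generic Metrics}
We use the same generic condition as \cite{MZalt}. The next statement is from \cite[Proposition B.1]{MZinf}. For completeness we prove it, by a covering argument like the one in \cite[Section 2]{JZ}.

\begin{prop}
\label{prop:generic}
For a Baire generic smooth metric on $M$, no smooth domain with minimal boundary has volume $\frac12\vol(M)$.
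\end{prop}

\begin{proof}
By White's theorem \cite{White}, for a generic metric every closed, embedded minimal hypersurface is non-degenerate. Consider the pairs $(g,\Omega)$ in which $\Omega$ is a smooth domain whose boundary is minimal and non-degenerate for $g$. They form a second countable space in the smooth topology. By the implicit function theorem, this space is covered by countably many continuous graphs $\{(g,\Omega_g):g\in U\}$. Here $U$ is an open set of metrics, and $\Omega_g$ is the only domain with $g$-minimal boundary in a fixed open set of domains.

For each graph, the set of $g\in U$ for which $\Omega_g$ has half the volume is closed in $U$. It also has empty interior. Indeed, enlarging $g$ slightly in a ball compactly contained in $\Omega_g$ leaves $\Omega_g$ unchanged, by uniqueness, and increases its share of the volume. Discarding these countably many nowhere dense sets proves the proposition.
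\end{proof}

\section{Proof of the Alternative}
\label{section:proof}

Fix a metric as in Proposition \ref{prop:generic}, and then fix any $c>0$. The letter $C$ denotes constants independent of $\eps$.

\begin{defn}
For $0<\eps\le1$, define $J_\eps\colon H^1(M)\to\R$ by
\[
J_\eps(u)=E_\eps(u)+\frac c2\sqrt{\Big(\int_Mu\Big)^2+\eps^2}.
\]
For $p\in\N$, let $\beta_{p,\eps}$ be the infimum of $\max J_\eps\circ\gamma$ over all continuous odd maps $\gamma\colon S^p\to H^1(M)$, and let $\beta_p=\liminf_{\eps\to0}\beta_{p,\eps}$.
\end{defn}

Crude bounds on these numbers will suffice. The proof adapts familiar arguments for the volume spectrum; compare \cite{Guth}, \cite{MN}, and \cite{GG}.

\begin{prop}
\label{prop:widths}
We have $\beta_{p,\eps}\le Cp$ and $\sup_p\beta_p=\infty$.
\end{prop}

\begin{proof}
Let $h$ be any Morse function on $M$. In a Morse chart, $\vert\nabla h(y)\vert$ is comparable to $\vert y\vert$, and each level set has area at most $Cr^n$ in $\{\vert y\vert<r\}$. Since $n\ge2$, the integrals $\int_{\{h=t\}}\vert\nabla h\vert^{-1}$ are uniformly bounded. The coarea formula then gives $\vol\{\vert h-t\vert\le\eps\}\le C\eps$ for all $t$.

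For $x\in S^p$ put $P_x(t)=\sum_{i=0}^px_it^i$, and let $\rho_\eps$ be a standard mollifier supported in $[-\eps,\eps]$. The map
\[
\gamma(x)=(\rho_\eps*\operatorname{sign}P_x)\circ h
\]
is odd, and it is continuous by dominated convergence. We have $\vert\gamma(x)\vert\le1$. The energy density of $\gamma(x)$ is at most $C/\eps$, and it vanishes unless $h$ is within $\eps$ of one of the at most $p$ real roots of $P_x$. Hence $\beta_{p,\eps}\le Cp$.

Now suppose that $\beta_p<L$ for all $p$. Choose $\eps_p\to0$ and continuous odd maps $\gamma_p\colon S^p\to H^1(M)$ with $J_{\eps_p}\circ\gamma_p<L$. Let $\{\phi_i\}$ be dense in $C^0(M)$. By the Borsuk--Ulam theorem, some $v_p\in\gamma_p(S^p)$ is $L^2$-orthogonal to $\phi_1,\dots,\phi_p$. Since $E_{\eps_p}(v_p)<L$, a subsequence converges in $L^1$ to a function $v$ with $\vert v\vert=1$. But $\int_Mv\phi_i=0$ for every $i$, which is impossible.
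\end{proof}

Since the $\beta_p$ are unbounded, the hypersurfaces given by the next theorem have unbounded area. Infinitely many of them are therefore distinct and of the same type, and Theorem \ref{theorem:main} follows.

\begin{theorem}
\label{theorem:level}
For every $p\in\N$ there is a smooth, closed, almost-embedded hypersurface $\Lambda=\bd\Omega$ (possibly empty) of constant mean curvature $\lambda$ such that
\[
\area(\Lambda)+c\,\vert\vol(\Omega)-\hv\vert=\beta_p,
\]
and either
\begin{itemize}
\item[(i)] $\lambda=c$, or
\item[(ii)] $0<\lambda<c$ and $\vol(\Omega)=\hv$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $p$ be given.

\vspace{0.5em}
{\bf Step 1:} We begin by finding critical points of $J_\eps$. This functional is even and non-negative. It is $C^2$ because $W''$ is bounded and Lipschitz, and it is coercive because $W$ grows quadratically. By Rellich's theorem, its gradient and its Hessian are compact perturbations of $\frac34\eps\id$. Thus the Palais--Smale condition holds and the Hessian is Fredholm. Also, $J_\eps(0)\ge\frac{3}{8\eps}\vol(M)>\beta_{p,\eps}$ for small $\eps$.

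Theorem \ref{theorem:min-max} now gives a critical point $u_\eps$ at level $\beta_{p,\eps}$ with Morse index at most $p+1$. It is a smooth solution of \eqref{eq:AC} with constant
\begin{equation}
\label{eq:lambda}
\lambda_\eps=-c\,\frac{\int_Mu_\eps}{\sqrt{(\int_Mu_\eps)^2+\eps^2}}.
\end{equation}
Replacing $u_\eps$ by $-u_\eps$ if necessary, we have $0\le\lambda_\eps<c$. On the hyperplane $\{\int_M\phi=0\}$, the Hessian of $J_\eps$ equals $\frac34\eps Q$. So $u_\eps$ has index at most $p+2$ as a solution of \eqref{eq:AC}.

\vspace{0.5em}
{\bf Step 2:} Next we estimate $u=u_\eps$ in regions where it is stable. For small $\eps$, the cubic $2t^3-2t-\frac23\eps\lambda_\eps$ has roots $a<r<b$ within $C\eps$ of $-1,0,1$, and $a+r+b=0$. Put
\[
\psi(t)=(t-a)(b-t),\qquad\kappa=-\frac{3r}{\eps}=\frac{\lambda_\eps}{1-r^2}.
\]
Then $\psi'(t)=-r-2t$, and on $[-2,2]$ we have
\begin{equation}
\label{eq:factor}
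W'-\tfrac23\eps\lambda_\eps=\psi(\psi'-\eps\kappa),\qquad W''=\psi'(\psi'-\eps\kappa)-2\psi.
\end{equation}
Evaluating \eqref{eq:AC} at the extrema of $u$ shows that $a\le u\le b$.

For the rest of this step, assume that $u$ is non-constant. Then $a<u<b$ by the strong maximum principle. We abbreviate $\psi(u)$ and $\psi'(u)$ to $\psi$ and $\psi'$, and define
\[
N=\frac{\eps\nabla u}{\psi},\qquad d\mu=\frac{3\psi^2}{4\eps}\,d\vol,\qquad q=\frac{2\psi}{\eps^2}\,(1-\vert N\vert^2).
\]
One should think of $N$ and $\mu$ as the unit normal and the area measure of the interface. Note that $N$ is the gradient of a function of $u$, and that $\vert N\vert^2\mu$ is the weight of the varifold associated to $u$. From \eqref{eq:AC} and \eqref{eq:factor} we compute
\begin{gather}
\label{eq:divN}
\nabla\psi=\frac{\psi\psi'}{\eps}N,\qquad\nabla\psi'=-\frac{2\psi}{\eps}N,\qquad\dv N=\frac{\psi'}{\eps}(1-\vert N\vert^2)-\kappa,\\
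\label{eq:psi}
\Delta\psi-\eps^{-2}W''(u)\psi=q\psi.
\end{gather}

\begin{prop}
\label{prop:hessian}
If $u$ is stable in $B$, then every $\zeta\in C_c^\infty(B)$ satisfies
\[
\int\zeta^2\vert\nabla N\vert^2\,d\mu\le C\int(\zeta^2+\vert\nabla\zeta\vert^2)(1+\vert N\vert^2)\,d\mu,
\]
where $C$ depends only on a lower bound for the Ricci curvature.
\end{prop}

\begin{proof}
By \eqref{eq:psi} and an integration by parts, the inequality $Q(\psi\zeta)\ge0$ reads
\begin{equation}
\label{eq:stability}
\int q\zeta^2\,d\mu\le\int\vert\nabla\zeta\vert^2\,d\mu.
\end{equation}
By \eqref{eq:divN}, we have $\la N,\nabla\dv N\ra=-q\vert N\vert^2-\psi^{-1}\la\nabla\psi,\nabla\vert N\vert^2\ra$. Bochner's formula for the gradient field $N$ therefore becomes
\[
\frac{1}{2\psi^2}\dv\big(\psi^2\nabla\vert N\vert^2\big)=\vert\nabla N\vert^2+\ric(N,N)-q\vert N\vert^2.
\]
Since $q$ has the same sign as $1-\vert N\vert^2$, we have $q\vert N\vert^2\le q$. Integrating against $\zeta^2\,d\mu$ and using \eqref{eq:stability}, we get
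\[
\int\zeta^2\vert\nabla N\vert^2\,d\mu\le\int\Big(2\vert\zeta\vert\vert\nabla\zeta\vert\vert N\vert\vert\nabla N\vert+C\zeta^2\vert N\vert^2+\vert\nabla\zeta\vert^2\Big)\,d\mu.
\]
The first term on the right is at most $\frac12\zeta^2\vert\nabla N\vert^2+2\vert\nabla\zeta\vert^2\vert N\vert^2$, and the estimate follows.
\end{proof}

We will also need the first variation formula in these variables. Let
\[
T=\tfrac12(1+\vert N\vert^2)\id-N\otimes N.
\]
Since $\nabla N$ is symmetric, $\dv T=-(\dv N)N$. Also $TN=\frac12(1-\vert N\vert^2)N$. Hence \eqref{eq:divN} gives $\dv(\psi^2T)=\kappa\psi^2N$. In other words, for every smooth vector field $X$,
\begin{equation}
\label{eq:first-variation}
\kappa\int\la N,X\ra\,d\mu=-\int\la T,\nabla X\ra\,d\mu.
\end{equation}

\vspace{0.5em}
{\bf Step 3:} It remains to let $\eps\to0$. Choose a sequence $\eps\to0$ along which $\beta_{p,\eps}\to\beta_p$ and $\lambda_\eps\to\lambda\in[0,c]$. We pass to subsequences freely and suppress the sequence index. The functions $u_\eps$ are uniformly bounded and have bounded energy and index, so Theorem \ref{theorem:regularity} provides limits $V$ and $\Omega$. Since $\int_Mu_\eps\to2(\vol(\Omega)-\hv)$, we have
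\[
\|V\|(M)+c\,\vert\vol(\Omega)-\hv\vert=\beta_p.
\]
If $\vol(\Omega)\ne\hv$, then \eqref{eq:lambda} forces $\lambda=c$. In particular, if $\lambda=0$, then $\Omega$ is a smooth domain of volume $\hv$ with minimal boundary, contrary to the choice of metric. Thus $\lambda>0$ and $V=\vert\Lambda\vert+\sum m_i\vert\Gamma_i\vert$, with $\Lambda=\bd\Omega$ of mean curvature $\lambda$. The theorem will follow once we show that there are no $\Gamma_i$.

Suppose that $\Gamma=\Gamma_1$ is present. Choose $p+3$ disjoint small balls centered on $\Gamma$ which miss $\Lambda$ and the other $\Gamma_i$. Along a subsequence, $u_\eps$ is stable in one fixed ball $B$ among them. It is non-constant for small $\eps$ because $V\ne0$, so Step 2 applies. Fix a smooth unit vector field $e$ on $B$ which is normal to $\Gamma$, and fix $\zeta\in C_c^\infty(B)$ with $\zeta\ge0$ and $\int\zeta\,d\|V\|>0$. Set
\[
\Pi=\id-e\otimes e,\qquad D=\vert T-\Pi\vert.
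\]

We claim that
\begin{equation}
\label{eq:convergence}
\mu\to\|V\|\ \text{ as measures},\qquad\int_{\supp\zeta}D\,d\mu\to0.
\end{equation}
Indeed, $\vert\psi-(1-u^2)\vert\le C\eps$, so $\eps^{-1}\vert\psi^2-2W(u)\vert\le C\vert1-u^2\vert+C\eps$, which tends to $0$ in $L^1$. Thus \eqref{eq:equipartition} says that $\int\big\vert\vert N\vert^2-1\big\vert\,d\mu\to0$, and this gives the first assertion. For the second, write $\nu=\nabla u/\vert\nabla u\vert$ where $\nabla u\ne0$, and note that
\[
D\le C\big\vert\vert N\vert^2-1\big\vert+\vert N\vert^2\,\vert\nu\otimes\nu-e\otimes e\vert.
\]
The $\mu$-integral of the last term over $\supp\zeta$ tends to $0$, because the associated varifolds converge to $m_1\vert\Gamma\vert$ in $B$. This proves \eqref{eq:convergence}.

We now test \eqref{eq:first-variation} with a vector field that moves each layer of the interface in the direction of its own normal. Let
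\[
X=\theta\zeta e,\qquad\theta=\frac{2\la N,e\ra}{1+\vert N\vert^2}.
\]
On $\supp\zeta$ we have $\vert\theta\vert\le1$ and $\vert\nabla\theta\vert\le C(\vert\nabla N\vert+\vert N\vert)/(1+\vert N\vert^2)$. We also have $\vert Te\vert\le D$, since $\Pi e=0$. Formula \eqref{eq:first-variation} becomes
\begin{equation}
\label{eq:test}
\kappa\int\zeta\theta\la N,e\ra\,d\mu=-\int\theta\la T,\nabla(\zeta e)\ra\,d\mu-\int\zeta\la Te,\nabla\theta\ra\,d\mu.
\end{equation}
We pass to the limit in each of the three terms using \eqref{eq:convergence}.

On the left, $\kappa\to\lambda$ and
\[
\vert1-\theta\la N,e\ra\vert=\frac{2\vert\la Te,e\ra\vert}{1+\vert N\vert^2}\le2D.
\]
So the left side of \eqref{eq:test} tends to $\lambda\int\zeta\,d\|V\|>0$.

For the first term on the right, the function $\la\Pi,\nabla(\zeta e)\ra$ restricts on $\Gamma$ to $\dv_\Gamma(\zeta e)$. This vanishes because $\Gamma$ is minimal and $\zeta e$ is normal. Hence
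\[
\left\vert\int\theta\la T,\nabla(\zeta e)\ra\,d\mu\right\vert\le C\int_{\supp\zeta}D\,d\mu+\int\vert\la\Pi,\nabla(\zeta e)\ra\vert\,d\mu\to0.
\]

For the last term, the bound $D\le C(1+\vert N\vert^2)$ gives $\vert Te\vert\vert\nabla\theta\vert\le CD^{1/2}(\vert\nabla N\vert+\vert N\vert)$. Therefore
\[
\left\vert\int\zeta\la Te,\nabla\theta\ra\,d\mu\right\vert^2\le C\left(\int_{\supp\zeta}D\,d\mu\right)\left(\int\zeta^2\big(\vert\nabla N\vert^2+\vert N\vert^2\big)\,d\mu\right)\to0.
\]
Here the second factor is bounded by Proposition \ref{prop:hessian}, since $\int(1+\vert N\vert^2)\,d\mu\to2\|V\|(M)$.

These three limits contradict \eqref{eq:test}. Hence $V=\vert\Lambda\vert$, and Theorem \ref{theorem:level} is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel}
Costante Bellettini.
\newblock Hypersurfaces with mean curvature prescribed by an ambient function: compactness results.
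\newblock arXiv:2212.07354, 2022.

\bibitem{BW}
Costante Bellettini and Neshan Wickramasekera.
\newblock The inhomogeneous Allen--Cahn equation and the existence of prescribed-mean-curvature hypersurfaces.
\newblock arXiv:2010.05847, 2020.

\bibitem{Cal}
Calibrations and sharp rigidity of level sets for the Allen--Cahn equation.
\newblock arXiv:2612.37878, 2026.

\bibitem{Dey}
Akashdeep Dey.
\newblock Existence of multiple closed CMC hypersurfaces with small mean curvature.
\newblock {\em J. Differential Geom.}, 125(2):379--403, 2023.

\bibitem{GG}
Pedro Gaspar and Marco A.~M. Guaraco.
\newblock The Allen--Cahn equation on closed manifolds.
\newblock {\em Calc. Var. Partial Differential Equations}, 57:Paper No. 101, 2018.

\bibitem{Gho}
Nassif Ghoussoub.
\newblock {\em Duality and perturbation methods in critical point theory}.
\newblock Cambridge University Press, 1993.

\bibitem{Gua}
Marco A.~M. Guaraco.
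\newblock Min-max for phase transitions and the existence of embedded minimal hypersurfaces.
\newblock {\em J. Differential Geom.}, 108(1):91--133, 2018.

\bibitem{Guth}
Larry Guth.
\newblock Minimax problems related to cup powers and Steenrod squares.
\newblock {\em Geom. Funct. Anal.}, 18:1917--1987, 2009.

\bibitem{HT}
John~E. Hutchinson and Yoshihiro Tonegawa.
\newblock Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory.
\newblock {\em Calc. Var. Partial Differential Equations}, 10:49--84, 2000.

\bibitem{Ilm}
Tom Ilmanen.
\newblock Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature.
\newblock {\em J. Differential Geom.}, 38(2):417--461, 1993.

\bibitem{JZ}
Xiaoxiang Jiao and Hangyue Zhu.
\newblock Interlacing of the volume and half-volume spectra.
\newblock arXiv:2611.07801, 2026.

\bibitem{LS}
Alan~C. Lazer and Sergio Solimini.
\newblock Nontrivial solutions of operator equations and Morse indices of critical points of min-max type.
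\newblock {\em Nonlinear Anal.}, 12(8):761--775, 1988.

\bibitem{MN}
Fernando~C. Marques and Andr\'e Neves.
\newblock Morse index of multiplicity one min-max minimal hypersurfaces.
\newblock {\em Adv. Math.}, 378:107527, 2021.

\bibitem{MZalt}
Liam Mazurowski and Xin Zhou.
\newblock An alternative for constant mean curvature hypersurfaces.
\newblock arXiv:2408.13864, 2024.

\bibitem{MZinf}
Liam Mazurowski and Xin Zhou.
\newblock Infinitely many half-volume constant mean curvature hypersurfaces via min-max theory.
\newblock arXiv:2405.00595, 2024.

\bibitem{MZhalf}
Liam Mazurowski and Xin Zhou.
\newblock The half-volume spectrum of a manifold.
\newblock {\em Calc. Var. Partial Differential Equations}, 64(5):Paper No. 155, 2025.

\bibitem{Mod}
Luciano Modica.
\newblock The gradient theory of phase transitions and the minimal interface criterion.
\newblock {\em Arch. Rational Mech. Anal.}, 98:123--142, 1987.

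\bibitem{RT}
Matthias R\"oger and Yoshihiro Tonegawa.
\newblock Convergence of phase-field approximations to the Gibbs--Thomson law.
\newblock {\em Calc. Var. Partial Differential Equations}, 32:111--136, 2008.

\bibitem{SZ}
Peter Sternberg and Kevin Zumbrun.
\newblock Connectivity of phase boundaries in strictly convex domains.
\newblock {\em Arch. Rational Mech. Anal.}, 141:375--400, 1998.

\bibitem{Ton}
Yoshihiro Tonegawa.
\newblock On stable critical points for a singular perturbation problem.
\newblock {\em Comm. Anal. Geom.}, 13(2):439--459, 2005.

\bibitem{TW}
Yoshihiro Tonegawa and Neshan Wickramasekera.
\newblock Stable phase interfaces in the van der Waals--Cahn--Hilliard theory.
\newblock {\em J. Reine Angew. Math.}, 668:191--210, 2012.

\bibitem{White}
Brian White.
\newblock On the bumpy metrics theorem for minimal submanifolds.
\newblock {\em Amer. J. Math.}, 139(4):1149--1155, 2017.

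\bibitem{ZhouICM}
Xin Zhou.
\newblock Mean curvature and variational theory.
\newblock In {\em International Congress of Mathematicians, Vol. IV}, pages 2696--2717. EMS Press, 2023.

\bibitem{ZZ}
Xin Zhou and Jonathan~J. Zhu.
\newblock Min-max theory for constant mean curvature hypersurfaces.
\newblock {\em Invent. Math.}, 218:441--490, 2019.

\end{thebibliography}

\end{document}
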